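\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tchi}{\tilde{\chi}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Short Proof of the Typical Character Formula\\
for Generalized Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

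\begin{abstract}
We give a short proof of Yamane's character formula for the typical
finite-dimensional irreducible modules of generalized quantum groups.
The proof goes by reduction to a finite field. It does not use the center,
the Shapovalov determinant or the classification of root systems,
and it is valid in every characteristic.
\end{abstract}

\section{Introduction}

The typical characters of the basic classical Lie superalgebras were
determined by V.~Kac \cite{Kac77} in 1977. In 2019, H.~Yamane
\cite[Theorems~3.12 and 3.14]{Y19} showed that a formula of the same shape
holds for every generalized quantum group with a finite root system over a
field of characteristic zero. Here we give a short proof of Yamane's theorem,
over an arbitrary field. Its relation to earlier work is discussed at the end
of this section and in Remark~\ref{remark:sources}.

Let $\bK$ be a field, $\fA$ a free $\bZ$-module of finite rank, and
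$\chi:\fA\times\fA\to\bK^\times$ a bicharacter. Let $I:=\{1,\ldots,\theta\}$,
and let $\pi:I\to\fA$ be an injection such that the $\al_i:=\pi(i)$ form part
of a $\bZ$-base of $\fA$. Put $\fA_\pi:=\sum_i\bZ\al_i$ and
$\fA_\pi^+:=\sum_i\bZ_{\geq0}\al_i$. We write
\[
q_\lambda:=\chi(\lambda,\lambda),\quad
\tchi(\lambda,\mu):=\chi(\lambda,\mu)\chi(\mu,\lambda),\quad
(m)_x:=\sum_{t=0}^{m-1}x^t,\quad (m)_x!:=\prod_{t=1}^m(t)_x .
\]
Let $c_\lambda$ be the least $m\geq1$ with $(m)_{q_\lambda}=0$, and let
$c_\lambda:=0$ if there is none. In both cases $q_\lambda^{c_\lambda}=1$.
Let $\hrho:\fA_\pi\to\bK^\times$ be the homomorphism with
$\hrho(\al_i)=q_{\al_i}$.

These data determine the generalized quantum group $U=U^-U^0U^+$ and
Kharchenko's positive root system $R_+$, which are recalled in Section~2.
Assume that $R_+$ is finite, and put $R:=R_+\cup(-R_+)$. A root $\beta\in R$
is \emph{null} if $q_\beta$ is a root of unity, and \emph{real} otherwise.
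Fix an algebra homomorphism $\Lambda:U^0\to\bK$, and let $\cL(\Lambda)$ be the
irreducible module of highest weight $\Lambda$, graded so that its highest
weight vector has degree $0$. It is called \emph{typical} if
\begin{equation}\label{eqn:typical}
\dim\cL(\Lambda)<\infty\ \text{ and }\ \Lambda(\hat P)\ne0,
\quad\text{where }
\hat P:=\prod_{\gamma\in R\text{ null}}\ \sum_{t=0}^{c_\gamma-1}
\bigl(\hrho(\gamma)K_\gamma L_{-\gamma}\bigr)^t .
\end{equation}
Let $W$ be the group generated by the reflections in the real roots.
With the shifted action $w\cdot\lambda$ of \eqref{eqn:dot}, the formula of
Theorem~\ref{theorem:main} below reads as follows.

\begin{theorem}\label{theorem:intro}
If $\cL(\Lambda)$ is typical, then
\[
\ch\cL(\Lambda)=
\frac{\prod_{\gamma\in R_+\,\mathrm{null}}
(1+e^{-\gamma}+\cdots+e^{-(c_\gamma-1)\gamma})}
{\prod_{\beta\in R_+\,\mathrm{real}}(1-e^{-\beta})}
\sum_{w\in W}\sgn(w)\,e^{w\cdot0}.
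\]
\end{theorem}

The hard part is to show that only the exponents $w\cdot0$ occur in
$\ch\cL(\Lambda)/\ch U^-$. In \cite{Y19}, the only earlier proof known to us,
this is done with central elements. They are supplied by the
Harish-Chandra-type theorem of \cite{BY18}. To make them separate weights, and
to describe $W$, one goes through the classification of \cite{Hec09} and
chooses a lattice and a bilinear form in each case.

We observe instead that the assertion needed about a given exponent involves
only finitely many polynomial equations and inequations, so that it can be
checked over a finite field. There every root is null and every Verma module
is finite-dimensional, and a rank one computation restricts the composition
factors. No case distinction is needed. The results on $U$ that we quote are
Kharchenko's PBW theorem and the structural facts in
Theorem~\ref{theorem:quoted}. Everything about modules is proved below.

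The argument over a finite field is a shortened form of the linkage argument
of Andersen, Jantzen and Soergel \cite{AJS94}, which C.~Vay \cite{Vay23}
adapted to finite-dimensional Nichols algebras in characteristic zero.
The idea of treating roots of unity first is taken from Heckenberger and
Yamane \cite{HY10}, who used it, with density arguments, to compute Shapovalov
determinants. Our contribution is to transfer the linkage itself, and to deduce
the character formula from it without the classification.

\section{Generalized quantum groups}

\subsection{Preliminaries}

The algebra $U=U(\chi,\pi)=\bigoplus_{\nu\in\fA_\pi}U_\nu$ is a graded
$\bK$-algebra with generators $K_\lambda,L_\lambda\in U_0$ $(\lambda\in\fA)$,
$E_i\in U_{\al_i}$ and $F_i\in U_{-\al_i}$ $(i\in I)$. Let $U^+$ and $U^-$ be
the subalgebras generated by the $E_i$ and by the $F_i$. Then $U$ is
characterized by the following properties.
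\begin{itemize}
\item[$(U1)$] The map $(\lambda,\mu)\mapsto K_\lambda L_\mu$ identifies the
group algebra of $\fA\times\fA$ with a subalgebra $U^0$, and $K_0=L_0=1$.
For $X\in U_\nu$ and $i,j\in I$,
\[
K_\lambda L_\mu X=\frac{\chi(\lambda,\nu)}{\chi(\nu,\mu)}XK_\lambda L_\mu,
\qquad [E_i,F_j]=\delta_{ij}(L_{\al_i}-K_{\al_i}).
\]
\item[$(U2)$] The multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective.
\item[$(U3)$] A homogeneous element of $U^+$ (resp.\ $U^-$) of non-zero degree
that commutes with all $F_i$ (resp.\ all $E_i$) is zero.
\end{itemize}
Summing two geometric series, we get from $(U1)$
\begin{equation}\label{eqn:rankone}
[E_i,F_i^m]=(m)_q\,F_i^{m-1}(L_{\al_i}-q^{1-m}K_{\al_i})
\qquad(q=q_{\al_i},\ m\geq1).
\end{equation}
By $(U3)$, it follows that $F_i^c=0$ if $c=c_{\al_i}\ne0$.

By a \emph{module} we mean a graded $U$-module
$V=\bigoplus_{\nu\in\fA_\pi}V_\nu$ such that $K_\lambda L_\mu$ acts on $V_\nu$
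by the scalar $\chi(\lambda,\nu)\chi(\nu,\mu)^{-1}\Lambda(K_\lambda L_\mu)$.
Submodules and homomorphisms are graded, and
$\ch V:=\sum_\nu(\dim V_\nu)e^\nu$. The Verma module $\cM(\nu)$ is the
universal module generated by a vector of degree $\nu$ killed by all $E_i$.
It is free of rank one over $U^-$ and has a unique irreducible quotient
$\cL(\nu)$. The module $\cL(\Lambda)$ of the Introduction is $\cL(0)$.
Every composition factor of a finite-dimensional module is some $\cL(\nu)$,
since it has a vector of maximal degree. The $\ch\cL(\nu)$ are linearly
independent, so the composition factors are determined by the character.

The subalgebra $U(\chi|_{\fA_\pi\times\fA_\pi},\pi)$ of $U$ has the same
$U^\pm$, and restriction to it does not change the submodules of a module.
So we may and do assume that $\fA=\fA_\pi$.

\subsection{Kharchenko's PBW theorem and reflections}

For $\beta\in\fA\setminus\{0\}$, let $h_\beta:=\sum_te^{-t\beta}$, where $t$
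runs over the integers $t\geq0$ with $(t)_{q_\beta}!\ne0$. Thus
$h_\beta=1+e^{-\beta}+\cdots+e^{-(c_\beta-1)\beta}$ if $c_\beta\ne0$, and
$h_\beta=(1-e^{-\beta})^{-1}$ if $c_\beta=0$. In the field of fractions of the
group ring $\bZ[\fA]$ we have
\begin{equation}\label{eqn:flip}
h_{-\beta}=\pm e^{(c_\beta-1)\beta}h_\beta,
\quad\text{with the minus sign exactly when $c_\beta=0$.}
\end{equation}
By Kharchenko's PBW theorem \cite{Kha99}, there are a unique set
$R_+=R_+^\pi\subset\fA_\pi^+\setminus\{0\}$ and unique integers $m_\beta\geq1$
such that $\ch U^-=\prod_{\beta\in R_+}h_\beta^{m_\beta}$.
Clearly $\pi(I)\subset R_+^\pi$.

For $i\ne j$, let $N^\pi_{ij}$ be the least integer $m\geq0$, if there is one,
for which
\begin{equation}\label{eqn:cartan}
(m+1)_{q_{\al_i}}\bigl(q_{\al_i}^m\tchi(\al_i,\al_j)-1\bigr)
\end{equation}
vanishes. If these integers exist, define the base $\tau_i\pi$ by
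$\tau_i\pi(i):=-\al_i$ and $\tau_i\pi(j):=\al_j+N^\pi_{ij}\al_i$ $(j\ne i)$.
We say that $\pi$ \emph{admits all reflections} if all the iterates
$\tau_{i_k}\cdots\tau_{i_1}\pi$ $(k\geq0)$ are defined, and we then denote the
set of them by $\cB$.

\begin{theorem}\label{theorem:quoted}
The following hold over any field.
\begin{itemize}
\item[\rm(1)] {\rm(\cite{Hec06}, \cite[Subsection~2.3 and Theorem~4.9]{HY10})}
If $R_+^\pi$ is finite, then $\pi$ admits all reflections and all $m_\beta$
are equal to $1$.
\item[\rm(2)] {\rm(\cite[Proposition~1]{Hec06}, \cite[Theorem~3.13]{Hec10})}
If $\pi$ admits all reflections, then $\tau_i\tau_i\pi=\pi$ and
$R_+^{\tau_i\pi}=(R_+^\pi\setminus\{\al_i\})\cup\{-\al_i\}$.
\item[\rm(3)] {\rm(Lusztig isomorphisms, \cite[Section~6]{Hec10})}
If $\pi$ admits all reflections, then there is an isomorphism of
$\fA$-graded algebras $U(\chi,\tau_i\pi)\to U(\chi,\pi)$ that fixes all
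$K_\lambda L_\mu$ and sends $E_i$ into $\bK^\times F_iL_{-\al_i}$.
\item[\rm(4)] {\rm(Uniqueness of integrals in the braided Hopf algebra $U^-$,
\cite[Subsection~2.3]{AG99})}
If $\dim U^-<\infty$, then $\{Y\in U^-\mid F_iY=0\ (i\in I)\}$ is
one-dimensional.
\end{itemize}
\end{theorem}

\subsection{Basic facts}

If $\pi$ admits all reflections, then Theorem~\ref{theorem:quoted}~(2) gives
$\pi'(I)\subset R_+^{\pi'}=R\cap\fA_{\pi'}^+$ for all $\pi'\in\cB$.
In particular, the hypothesis of the next lemma holds if $R_+$ is finite.

\begin{lemma}\label{lemma:path}
Assume that $\pi$ admits all reflections and that $\cB$ is finite. Then there
are bases $\pi_0=\pi$ and $\pi_k=\tau_{i_k}\pi_{k-1}$ $(1\leq k\leq\ell)$ such
that the roots $\beta_k:=\pi_{k-1}(i_k)$ are distinct and
\[
R_+^{\pi_k}=\{-\beta_1,\ldots,-\beta_k,\beta_{k+1},\ldots,\beta_\ell\}
\qquad(0\leq k\leq\ell).
\]
In particular, $R=\bigcup_{\pi'\in\cB}\pi'(I)$.
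\end{lemma}

\begin{proof}
As long as $\pi_{k-1}(I)$ meets $R_+$, choose $\beta_k=\pi_{k-1}(i_k)\in R_+$
and put $\pi_k:=\tau_{i_k}\pi_{k-1}$. This step replaces $\beta_k$ by
$-\beta_k$ in $R_+^{\pi_{k-1}}$ and keeps the other roots. Hence the $\beta_k$
are distinct, and the process stops because $\cB$ is finite. At the end
$\pi_\ell(I)\subset-R_+$, so that $R_+^{\pi_\ell}\subset-\fA_\pi^+$.
Thus every element of $R_+$ has been replaced.
\end{proof}

From now on, $R_+$ is finite and such a sequence is fixed. We identify
$U(\chi,\pi_{k-1})=U(\chi,\tau_{i_k}\pi_k)$ with $U(\chi,\pi_k)$ by
Theorem~\ref{theorem:quoted}~(3). In this way all the $U(\chi,\pi_k)$ become
the graded algebra $U$, with the same $U^0$ and the same modules. We denote
the generators of $U(\chi,\pi_k)$ by $E_{k,j}$, $F_{k,j}$, and its
homomorphism $\hrho$ by $\hrho_k$. Put
\[
H_k:=\ch U^-(\chi,\pi_k)=\prod_{\beta\in R_+^{\pi_k}}h_\beta,\qquad
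H:=H_0,\qquad
\delta_k:=\sum_{j=1}^k(c_{\beta_j}-1)\beta_j .
\]

\begin{lemma}\label{lemma:shift}
We have $H_k=\pm e^{\delta_k}H$, with the plus sign if no $c_{\beta_j}$ is
zero. Moreover $\hrho_k(\lambda)=\tchi(\delta_k,\lambda)\hrho(\lambda)$ for all
$\lambda\in\fA$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eqn:flip}. Put $\beta:=\beta_k$,
$q:=q_\beta$ and $c:=c_\beta$. For the second claim it suffices to check
$\hrho_k(\lambda)=\tchi(\beta,\lambda)^{c-1}\hrho_{k-1}(\lambda)$ for
$\lambda\in\pi_k(I)$. For $\lambda=-\beta$ both sides equal $q$, as $q^c=1$.
Otherwise $\lambda=\al+N\beta$, where $\al=\pi_{k-1}(j)$ and
$N=N^{\pi_{k-1}}_{i_kj}$. With $p:=\tchi(\beta,\al)$, the quotient of the two
sides is
\[
\frac{q_\al\,p^Nq^{N^2}}{(pq^{2N})^{c-1}q_\al\,q^N}=(pq^N)^{N+1-c}.
\]
This equals $1$, since $pq^N=1$ or $N+1=c$ by the definition of $N$.
\end{proof}

Automorphisms $w$ of $\fA$ act on the field of fractions of $\bZ[\fA]$ by
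$w(e^\lambda):=e^{w(\lambda)}$.

\begin{lemma}\label{lemma:reflection}
Let $\beta\in R$ be real.
\begin{itemize}
\item[\rm(1)] There are a unique homomorphism $\beta^\vee:\fA\to\bZ$ and a
unique $r_\beta\in\bZ$ with
$\tchi(\beta,\lambda)=q_\beta^{\beta^\vee(\lambda)}$ $(\lambda\in\fA)$ and
$\hrho(\beta)=q_\beta^{r_\beta}$.
\item[\rm(2)] The reflection
$s_\beta(\lambda):=\lambda-\beta^\vee(\lambda)\beta$ satisfies
$q_{s_\beta(\lambda)}=q_\lambda$ and $s_\beta(R)=R$.
\item[\rm(3)] We have $s_\beta(H)=-e^{-r_\beta\beta}H$.
\end{itemize}
\end{lemma}

\begin{proof}
The claims for $\beta$ and $-\beta$ are equivalent, so let $\beta=\beta_k$.

(1) Uniqueness holds because $q_\beta$ is not a root of unity. For the same
reason, \eqref{eqn:cartan} gives $\tchi(\beta,\pi_{k-1}(j))=q_\beta^{-N}$ with
$N=N^{\pi_{k-1}}_{i_kj}$ for $j\ne i_k$. Also $\tchi(\beta,\beta)=q_\beta^2$.
Hence $\beta^\vee$ exists, and $s_\beta\circ\pi_{k-1}=\pi_k$. Since
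$\hrho_{k-1}(\beta)=q_\beta$, Lemma~\ref{lemma:shift} gives
$r_\beta=1-\beta^\vee(\delta_{k-1})$.

(2) For $m=\beta^\vee(\lambda)$ we have
$q_{\lambda-m\beta}=q_\lambda\tchi(\beta,\lambda)^{-m}q_\beta^{m^2}=q_\lambda$.
So $s_\beta$ also preserves
$\tchi(\lambda,\mu)=q_{\lambda+\mu}/(q_\lambda q_\mu)$, and the map
$\pi'\mapsto s_\beta\circ\pi'$ commutes with all $\tau_j$. It sends $\pi_{k-1}$
into $\cB$, and every element of $\cB$ is obtained from $\pi_{k-1}$ by applying
the $\tau_j$. Hence it preserves $\cB$, and $s_\beta(R)=R$ by
Lemma~\ref{lemma:path}.

(3) By (2) and $s_\beta\circ\pi_{k-1}=\pi_k$, we have $s_\beta(H_{k-1})=H_k$,
which is $-e^{-\beta}H_{k-1}$ by \eqref{eqn:flip}. Now substitute
$H_{k-1}=\pm e^{\delta_{k-1}}H$ and use
$\delta_{k-1}-s_\beta(\delta_{k-1})=(1-r_\beta)\beta$.
\end{proof}

Let $W$ be the group generated by the $s_\beta$. It is finite, because it
permutes the finite spanning set $R$ of $\fA$. Put $\sgn(w):=\det w$, so that
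$\sgn(s_\beta)=-1$.

\section{Main Result}

For $\nu\in\fA$, define the homomorphism $z_\nu:\fA\to\bK^\times$ by
\[
z_\nu(\lambda):=\hrho(\lambda)\,\tchi(\nu,\lambda)\,
\Lambda(K_\lambda L_{-\lambda}).
\]
Thus $z_\nu(\lambda)$ is the scalar by which
$\hrho(\lambda)K_\lambda L_{-\lambda}$ acts in degree $\nu$. We write
\begin{equation}\label{eqn:arrow}
\nu\to\nu-t\beta\quad\text{if}\quad
\beta\in R_+,\ \ t\geq1,\ \ (t)_{q_\beta}!\ne0\ \text{ and }\
z_\nu(\beta)=q_\beta^t .
\end{equation}
A \emph{chain} from $\nu$ to $\mu$ is a sequence $\nu\to\cdots\to\mu$ with
zero or more arrows.

\subsection{Verma modules over a finite field}

\begin{proposition}\label{proposition:finite}
Assume that $\bK$ is finite. If $\cL(\mu)$ is a composition factor of
$\cM(\nu)$, then there is a chain from $\nu$ to $\mu$.
\end{proposition}

\begin{proof}
Since $\bK$ is finite, no $c_\beta$ is zero, and Verma modules are
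finite-dimensional. Let $\cM_k(\lambda)$ be the Verma module of
$U(\chi,\pi_k)$ whose generator has degree $\lambda-\delta_k$. By
Lemma~\ref{lemma:shift}, its character is $e^\lambda H$. Hence
\begin{equation}\label{eqn:same}
\text{$\cM_k(\lambda)$ and $\cM(\lambda)$ have the same composition factors.}
\end{equation}

Fix $k\geq1$. Put $i:=i_k$, $\beta:=\beta_k$, $q:=q_\beta$, $c:=c_\beta$, and
note that $\pi_k(i)=-\beta$. Let $v$ be the generator of $\cM_k(\nu)$, and let
$u_t:=F_{k,i}^{\,c-1-t}v$ for $-1\leq t\leq c-1$. Then $u_t$ has degree
$\nu-t\beta-\delta_{k-1}$, and
\[
0=Uu_{-1}\subset Uu_0\subset\cdots\subset Uu_{c-1}=\cM_k(\nu).
\]
Let $t\geq0$. By Theorem~\ref{theorem:quoted}~(3), we have
$E_{k-1,i}u_t\in\bK u_{t-1}$. For $j\ne i$ we have $E_{k-1,j}u_t=0$, because
its degree lies in $\deg v+\pi_k(j)+\bZ\beta$, which does not meet
$\deg v-\fA_{\pi_k}^+$. Therefore
\begin{equation}\label{eqn:layer}
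\text{$Uu_t/Uu_{t-1}$ is a quotient of $\cM_{k-1}(\nu-t\beta)$.}
\end{equation}
For $t=0$, this gives a homomorphism $\varphi_k:\cM_{k-1}(\nu)\to\cM_k(\nu)$
with image $Uu_0$.

Let $1\leq t\leq c-1$. By \eqref{eqn:rankone},
\[
E_{k,i}u_{t-1}
=(c-t)_q\,F_{k,i}^{\,c-1-t}K_{-\beta}(K_\beta L_{-\beta}-q^{t+1})v .
\]
By Lemma~\ref{lemma:shift}, $K_\beta L_{-\beta}$ acts on $v$ by
$z_\nu(\beta)/\hrho_k(\beta)=qz_\nu(\beta)$. So $Uu_t=Uu_{t-1}$ unless
$z_\nu(\beta)=q^t$, in which case $\nu\to\nu-t\beta$. By \eqref{eqn:same} and
\eqref{eqn:layer}, each composition factor of the cokernel of $\varphi_k$ thus
occurs in some $\cM(\nu')$ with $\nu\to\nu'$.

Next consider $\cM_\ell(\nu)$. Its character is $e^\nu H$, and the degrees of
the $F_{\ell,j}$ lie in $R_+$. So its component of degree $\nu$ is a line
killed by all $F_{\ell,j}$. By Theorem~\ref{theorem:quoted}~(4), it is the
only such line. Every non-zero submodule contains such a line, in a maximal
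degree. Hence $\cM_\ell(\nu)_\nu$ generates an irreducible submodule, which is
$\cL(\nu)$. It follows that the image of $\varphi_\ell\cdots\varphi_1$ is $0$
or $\cL(\nu)$.

A composition factor of $\cM_\ell(\nu)$ occurs in this image or in the
cokernel of some $\varphi_k$. By \eqref{eqn:same}, either $\mu=\nu$, or
$\cL(\mu)$ occurs in some $\cM(\nu')$ with $\nu\to\nu'$. Induction on the
height of $\nu-\mu\in\fA_\pi^+$ completes the proof.
\end{proof}

\subsection{Irreducible modules over an arbitrary field}

Let $\bK$ be arbitrary again. Since $H$ is a power series in the $e^{-\al_i}$
with constant term $1$, we can write
\begin{equation}\label{eqn:numerator}
\ch\cL(0)=H\sum_{\nu\in-\fA_\pi^+}a_\nu e^\nu
=\sum_{\nu\in-\fA_\pi^+}a_\nu\ch\cM(\nu)
\end{equation}
with unique integers $a_\nu$, and $a_0=1$.

\begin{proposition}\label{proposition:support}
If $a_\nu\ne0$, then there is a chain from $0$ to $\nu$.
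\end{proposition}

\begin{proof}
If $\bK$ is finite, this follows from Proposition~\ref{proposition:finite} by
inverting the unitriangular matrix of multiplicities
$[\cM(\lambda):\cL(\mu)]$.

In general, let $d$ be the height of $-\nu$, and let $X$ be the finite set of
$\mu\in-\fA_\pi^+$ such that $-\mu$ has height at most $d$. Let $A$ be the
subring of $\bK$ generated by the $\chi(\al_i,\al_j)$, $\Lambda(K_{\al_i})$,
$\Lambda(L_{\al_i})$ and their inverses. Let $v$ be the generator of $\cM(0)$.
For $\mu\in X$, define the matrix $G_\mu=(g_{x,y})$ by $xyv=g_{x,y}v$, where
$x$ runs over the words of degree $-\mu$ in the $E_i$, and $y$ over the words
of degree $\mu$ in the $F_i$. A vector of $\cM(0)_\mu$ generates a proper
submodule if and only if it is killed by all these $x$. Hence
\[
\dim\cL(0)_\mu=\operatorname{rank}G_\mu .
\]
The $g_{x,y}$ are computed from $(U1)$ alone. So they are given by polynomials
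over $\bZ$ in the generators of $A$, and these polynomials do not depend on
$\bK$, $\chi$ or $\Lambda$.

Let $S\subset A$ be the finite set consisting of
\begin{itemize}
\item[(a)] the elements \eqref{eqn:cartan} for all $\pi'\in\cB$ in place of
$\pi$, with $i\ne j$ and $0\leq m\leq N^{\pi'}_{ij}$;
\item[(b)] the elements $(t)_{q_\beta}!$ and $z_\mu(\beta)-q_\beta^t$, for
$\beta\in R_+$, $1\leq t\leq d$ and $\mu\in X$;
\item[(c)] the minors of the matrices $G_\mu$, for $\mu\in X$.
\end{itemize}
Adjoin to $A$ the inverses of the non-zero elements of $S$, and divide by a
maximal ideal. The resulting field $\bF$ is finitely generated as a ring, so it
is finite by the Nullstellensatz over $\bZ$. The homomorphism $A\to\bF$ kills
no non-zero element of $S$.

Apply this homomorphism to the values $\chi(\lambda,\mu)$ and
$\Lambda(K_\lambda L_\mu)$, and form the generalized quantum group and the
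module $\cL(0)$ over $\bF$ from the new values. By (a), $\pi$ still admits all
reflections and $\cB$ is unchanged. So $R_+$ is unchanged, by
Lemma~\ref{lemma:path}. By (b), the arrows between elements of $X$ are
unchanged, and so are the coefficients of $e^\mu$ $(\mu\in X)$ in
$H=\prod_{\beta\in R_+}h_\beta$. By (c), the same holds for these coefficients
in $\ch\cL(0)$. Hence $a_\nu$ is unchanged, and there is a chain from $0$ to
$\nu$ over $\bF$. It stays in $X$, so it is also a chain over $\bK$.
\end{proof}

\begin{lemma}\label{lemma:symmetry}
Assume that $\dim\cL(0)<\infty$, and let $\beta\in R$ be real. Then there is a
unique $n_\beta\in\bZ$ with $\Lambda(K_\beta L_{-\beta})=q_\beta^{n_\beta}$,
and $s_\beta(\ch\cL(0))=e^{n_\beta\beta}\ch\cL(0)$.
\end{lemma}

\begin{proof}
We may assume that $\beta=\beta_k$. Put $E:=E_{k-1,i_k}$ and $F:=F_{k-1,i_k}$.
Take a graded composition series of $\cL(0)$ over the subalgebra generated by
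$U^0$, $E$ and $F$. Each factor has a basis $u,Fu,\ldots,F^mu$, where $u$ is
homogeneous, say of degree $\nu$, and $Eu=F^{m+1}u=0$. By \eqref{eqn:rankone},
$K_\beta L_{-\beta}u=q_\beta^mu$. Hence $n_\beta$ exists and equals
$m-\beta^\vee(\nu)$. The map $\lambda\mapsto s_\beta(\lambda)-n_\beta\beta$
sends $\nu-j\beta$ to $\nu-(m-j)\beta$, so it preserves the character of each
factor.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{theorem:main}
Let $\bK$ be any field. Assume that $R_+$ is finite and that $\cL(\Lambda)$ is
typical in the sense of \eqref{eqn:typical}. Then the formula
\begin{equation}\label{eqn:dot}
s_\beta\cdot\lambda:=s_\beta(\lambda)-(r_\beta+n_\beta)\beta
\qquad(\text{$\beta\in R$ real},\ \lambda\in\fA_\pi)
\end{equation}
defines an action of $W$ on $\fA_\pi$. The elements $w\cdot0$ $(w\in W)$ are
distinct, $-w\cdot0\in\fA_\pi^+\setminus\{0\}$ for $w\ne1$, and
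\[
\dim\cL(\Lambda)_\lambda=\sum_{w\in W}\sgn(w)\dim U^-_{\lambda-w\cdot0}
\qquad(\lambda\in\fA_\pi).
\]
\end{theorem}

\begin{proof}
Let $D:=\ch\cL(0)/H$. This is a non-zero rational function, with expansion
$\sum_\nu a_\nu e^\nu$ by \eqref{eqn:numerator}.

First we construct the action. Let $\dot W$ be the group generated by the
affine maps \eqref{eqn:dot}. An element $\lambda\mapsto w(\lambda)+\mu$ of
$\dot W$ acts on rational functions by $f\mapsto e^\mu w(f)$. By
Lemmas~\ref{lemma:reflection}~(3) and \ref{lemma:symmetry}, each generator
sends $D$ to $-D$. Hence, for every such element,
\begin{equation}\label{eqn:skew}
e^\mu w(D)=\sgn(w)D .
\end{equation}
If $w=1$, this forces $\mu=0$. So taking linear parts is an isomorphism
$\dot W\to W$, and \eqref{eqn:dot} defines an action of $W$.

Next we show that no arrow leaves the orbit $W\cdot0$. For $\nu\in\fA$ and a
real root $\beta$, put $b:=r_\beta+n_\beta+\beta^\vee(\nu)$. Then
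\begin{equation}\label{eqn:b}
z_\nu(\beta)=q_\beta^b\quad\text{and}\quad s_\beta\cdot\nu=\nu-b\beta .
\end{equation}
Therefore
$z_{s_\beta\cdot\nu}(\lambda)=z_\nu(\lambda)q_\beta^{-b\beta^\vee(\lambda)}
=z_\nu(s_\beta(\lambda))$, and so $z_{w\cdot0}=z_0\circ w^{-1}$ for $w\in W$.
Now let $\nu=w\cdot0$, and let $\beta$ and $t$ be as in \eqref{eqn:arrow}.
Suppose that $\beta$ is null, and put $q:=q_\beta$, $c:=c_\beta$. By
Lemma~\ref{lemma:reflection}~(2), $\gamma:=w^{-1}(\beta)$ is a null root with
$c_\gamma=c$, and $z_0(\gamma)=q^t$. So the factor of $\Lambda(\hat P)$ indexed
by $\gamma$ is $(c)_{q^t}$. It vanishes, because
\[
(c)_{q^t}(t)_q=(ct)_q=(t)_{q^c}(c)_q=0\quad\text{and}\quad(t)_q\ne0 .
\]
This contradicts \eqref{eqn:typical}. Hence $\beta$ is real, and
\eqref{eqn:b} gives $t=b$ and $\nu-t\beta=s_\beta\cdot\nu$.

By Proposition~\ref{proposition:support}, $a_\nu=0$ outside the finite set
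$W\cdot0$. Thus $D$ is a polynomial in the $e^{-\al_i}$ with constant term $1$.
By \eqref{eqn:skew}, its coefficient at $e^{w\cdot0}$ is $\sgn(w)$. In
particular $-w\cdot0\in\fA_\pi^+$, and $w\cdot0=0$ implies $\sgn(w)=1$.

Finally, let $x\in\fA\otimes\bR$ be the barycenter of $W\cdot0$. Then
$w\cdot x=x$, that is, $w\cdot0=x-w(x)$. So $\{w\in W\mid w\cdot0=0\}$ is the
stabilizer of the vector $x$ in the finite real reflection group $W$. Such a
stabilizer is generated by the reflections it contains
\cite[Theorem~1.12]{Hum90}. Ours contains no element of sign $-1$, so it is
trivial. Hence the $w\cdot0$ are distinct and
$D=\sum_{w\in W}\sgn(w)e^{w\cdot0}$. Multiplying by $H=\ch U^-$ gives the
formula, and also Theorem~\ref{theorem:intro}.
\end{proof}

\begin{remark}\label{remark:sources}
We indicate the sources of the individual steps.

(1) Proposition~\ref{proposition:finite} is the counterpart over a finite
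field of Vay's strong linkage principle \cite[Theorem~1.1]{Vay23}. The sequence
of homomorphisms $\varphi_k$ and the way it is used come from \cite{AJS94} and
\cite{Vay23}; see also \cite[Section~5]{HY10}, and \cite{PS17} for modular Lie
superalgebras. The filtration by the $Uu_t$ replaces the computation of the
kernels in \cite{Vay23}. Proposition~\ref{proposition:support} is a statement
of Kac--Kazhdan type. Such statements are usually derived from a Shapovalov
determinant by means of the Jantzen filtration \cite{KK79}, neither of which is
needed here.

(2) The lemmas are essentially known, and their proofs are included for
completeness. For Lemma~\ref{lemma:path} see \cite[Proposition~2.12]{CH09},
and for the formula for $\hrho_k$ see \cite[Subsection~2.3]{HY10} and
\cite[Lemma~7.2]{BY18}. Lemmas~\ref{lemma:reflection} and \ref{lemma:symmetry}
correspond to \cite[Lemma~3.2, Proposition~3.5 and Lemma~3.11]{Y19}.
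Determining the coefficients on one orbit by skew-invariance is the classical
last step in the proof of Weyl's formula \cite[Section~24]{Hum72}, and it is
also used in \cite{Kac77} and \cite{Y19}.
\end{remark}

\end{document}
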